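\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\BB{\mathcal B}
\newcommand\EE{\mathcal E}
\newcommand\FF{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\SSS{\mathcal S}
\newcommand\VV{\mathcal V}
\newcommand\XX{\mathcal X}
\newcommand\ZZ{\mathcal Z}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Keller-Segel stability for every time scale]{Self-similar stability of the parabolic-parabolic Keller-Segel equation for every time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
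\keywords{Parabolic-parabolic Keller-Segel equation, self-similar profiles, spectral gap, nonlinear stability}
\subjclass[2020]{35B35, 35C06, 35K45, 35Q92}

\begin{document}

\begin{abstract}
We prove that every self-similar profile of mass at most $8\pi$ of the planar parabolic-parabolic Keller-Segel equation is nonlinearly exponentially stable. The time scale parameter $\eps>0$ is arbitrary and the perturbations need not be radial. For $\eps>1/2$, and so for the classical model $\eps=1$, some profiles of mass larger than $8\pi$ are stable as well. The linearized operator is not symmetric. We keep its spectrum away from the imaginary axis by means of a weighted Pohozaev identity and of a bound on its trace on two-dimensional subspaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the planar Keller-Segel model of chemotaxis \cite{KS}, written in self-similar variables as
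\begin{equation}\label{eq:KS}
\left\{
\begin{aligned}
\partial_t f&=\Delta f+\Div(xf-f\nabla u),\\
\partial_t u&=\frac1\eps(\Delta u+f)+x\cdot\nabla u,
\end{aligned}
\right.
\qquad t\ge0,\quad x\in\R^2 .
\end{equation}
Here $f$ is the density of cells, $u$ is the concentration of the attracting chemical, and $\eps>0$ is the ratio of the two diffusion times. The mass $M=\int f\,dx$ is conserved. With $\rho(t):=\sqrt{1+2t}$, the functions
\[
n(t,x):=\rho^{-2}f(\log\rho,x/\rho),\qquad c(t,x):=u(\log\rho,x/\rho)
\]
solve the system in standard variables, $\partial_tn=\Delta n-\Div(n\nabla c)$, $\eps\partial_tc=\Delta c+n$.

\smallskip
Our aim is to show that the steady states of \eqref{eq:KS} are exponentially stable in the whole range $M\le8\pi$, whatever the value of $\eps$.

For the parabolic-elliptic model $\eps=0$, convergence to the self-similar profile for $M<8\pi$ and its exponential rate are established in \cite{BDP,CD,EM}. For $\eps>0$, solutions of mass $M\le 8\pi$ are global \cite{CC,Mi,Ho}, but much less is known about their behaviour. Carrapatoso and Mischler \cite{CM} proved exponential stability for small $\eps$ and radial perturbations. Alvarez Borges, Carrapatoso and Mischler \cite{ACM}, whose work is our starting point, removed the radial assumption. Both proofs perturb the case $\eps=0$, and need $\eps$ below a threshold which depends on the profile.

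Away from that regime, self-similar behaviour was obtained for $\eps=1$ and small data in \cite{Na}, and global solutions of large mass were built for large $\eps$ in \cite{BGK,CEM}. The paper \cite{CEM} also states a convergence result without rate. It concerns solutions already known to decay at the optimal speed, with mass below a number $\widetilde M(\eps)\in[4\pi,8\pi]$ under which the profile is shown there to be unique. To our knowledge, even the linear stability of the subcritical profiles of the classical model $\eps=1$ was open beyond small masses.

\smallskip
A \emph{profile} is a positive stationary solution $(Q,P)\in C^2(\R^2)^2$ of \eqref{eq:KS} which vanishes at infinity. By \cite{NSY}, profiles are radial and satisfy
\begin{equation}\label{eq:QP}
Q=a\,e^{P-P(0)-|x|^2/2},\qquad \Delta P+\eps\,x\cdot\nabla P+Q=0,
\end{equation}
where $a=Q(0)$. By \cite{BCD}, there is exactly one profile $(Q_a,P_a)$ for each $a>0$, and its mass tends to $8\pi$ as $a\to\infty$. The normalization of \cite{ACM}, with a drift $\mu x$ and $Q(0)=8$, corresponds after scaling to $a=8/\mu$.

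We write $f=Q+g$ and $u=P+v$ with $\int g=0$. Then \eqref{eq:KS} becomes
\begin{equation}\label{eq:pert}
\partial_t(g,v)=\LL(g,v)-\bigl(\Div(g\nabla v),0\bigr),
\end{equation}
where the linearized operator is
\begin{equation}\label{eq:L}
\LL(g,v):=\Bigl(\Div\bigl(Q\nabla(g/Q-v)\bigr),\ \frac1\eps(\Delta v+g)+x\cdot\nabla v\Bigr).
\end{equation}
Let $\|g\|_{L^q_k}:=\|\langle x\rangle^kg\|_{L^q}$ with $\langle x\rangle:=(1+|x|^2)^{1/2}$. For $k>1$, let $L^2_{k,0}$ be the subspace of $L^2_k$ made of the functions with zero integral. Given $k>1$ and $\sigma\in(0,1)$, we work in the Hilbert space
\[
\XX:=L^2_{k,0}\times\VV,\qquad \VV:=\dot H^\sigma\cap\dot H^1 .
\]
Mild solutions are defined in Section~\ref{sec:NL}. Our main result is the following.

\begin{theo}\label{theo:main}
Let $\eps>0$, $k>1$ and $\sigma\in(0,1)$.

\smallskip\noindent
{\rm(1)} Let $(Q,P)$ be a profile of mass $M\le8\pi$. There are $\eta,\lambda,C>0$ such that, for any $(g_0,v_0)\in\XX$ with $\|(g_0,v_0)\|_\XX\le\eta$, equation \eqref{eq:pert} has a unique global mild solution with this initial datum, and
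\begin{equation}\label{eq:decay}
\|(g(t),v(t))\|_\XX\le Ce^{-\lambda t}\|(g_0,v_0)\|_\XX,\qquad\forall\,t\ge0 .
\end{equation}

\noindent
{\rm(2)} If $\eps>1/2$, there is $M_\eps>8\pi$ such that, for every $M\in[8\pi,M_\eps)$, the same conclusion holds for some profile of mass $M$.
\end{theo}

Each mass $M<8\pi$ is carried by exactly one profile, see Corollary~\ref{cor:branch}. In standard variables, \eqref{eq:decay} gives
\[
\bigl\|n(t)-\rho^{-2}Q(\cdot/\rho)\bigr\|_{L^1}+\bigl\|\nabla\bigl(c(t)-P(\cdot/\rho)\bigr)\bigr\|_{L^2}\lesssim(1+t)^{-\lambda/2}.
\]
For $\eps=1$, self-similar spreading is thus a stable behaviour at the critical mass and even slightly above it, whereas for $\eps=0$ no profile of mass $M\ge8\pi$ exists.

The space $\XX$ is the one of \cite{ACM}, where $k>3$. Indeed, the unknown there is $v-(-\Delta)^{-1}g$, and $(-\Delta)^{-1}$ is bounded from $L^2_{k,0}$ to $\VV$ for $k>2$. Theorem~\ref{theo:main} therefore removes the smallness assumption on $\eps$ from the stability result of that paper.

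It has two limitations. Our rate $\lambda$ is not explicit, unlike the one obtained in \cite{ACM} for small $\eps$. The result is also local: we do not prove that the profile attracts all solutions of the same mass.

\medskip
Let us describe the method. In standard variables the system is a gradient flow for the product of the Wasserstein and $L^2$ metrics, see for instance \cite{BCK}. After rescaling, the term $x\cdot\nabla u$ destroys this structure. In the linearized metric $\NN$ one still has $\langle\LL U,U\rangle_\NN=-\HH(U)$ for an explicit quadratic form $\HH$, but $\LL$ has a skew-symmetric part. For $\eps\le1/2$, a range already singled out in \cite{BCD,CEM}, the form $\HH$ is positive and this is enough. For $\eps>1/2$ we do not know its sign. We then let $a$ increase from $0$ and show that no eigenvalue can reach the imaginary axis while $M\le8\pi$.
\begin{itemize}
\item Nonradial eigenfunctions are excluded by an explicit supersolution.
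\item A radial zero eigenvalue would be a critical point of the mass as a function of $a$. A Pohozaev identity with weight $e^{|x|^2/2}$, in which the factor $2\eps-1$ appears, rules this out.
\item A pair of eigenvalues $\pm i\omega$ would give a plane on which $\LL$ has zero trace. We prove that $\HH>-\frac34\NN$ on radial functions, and that $\HH\ge\frac34\NN$ on a hyperplane. The trace is therefore negative.
\end{itemize}
Excluding oscillations through the sum of two eigenvalues of the symmetric part is the idea of Bendixson's criterion in the form given by Smith \cite{Sm}. The cumulated densities used below come from \cite{BCD}, and the treatment of the essential spectrum follows \cite{GW2}.

\smallskip
Section~\ref{sec:QP} contains the estimates on the profiles and the monotonicity of the mass. Section~\ref{sec:FI} is devoted to the inequalities for $\HH$. In Section~\ref{sec:SG} we deduce the decay of the linearized semigroup, and in Section~\ref{sec:NL} we prove Theorem~\ref{theo:main}.

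Throughout, $\eps$ is fixed, $\delta:=2\eps-1$ and $\beta:=\min(1,\eps)$. We write $A\lesssim B$ when $A\le CB$, with a constant that may depend on $\eps,k,\sigma$ and on the profile.

\section{Estimates on $Q$ and $P$}\label{sec:QP}

We view radial functions as functions of $s:=|x|^2/2$, and a prime denotes $d/ds$. Thus $dx=2\pi\,ds$, $x\cdot\nabla h=2sh'$ and $\Delta h=(2sh')'$. With $S:=-2sP'$, the system \eqref{eq:QP} reads
\begin{equation}\label{eq:ODE}
2sQ'=-(S+2s)Q,\qquad S'+\eps S=Q,\qquad Q(0)=a,\quad S(0)=0 .
\end{equation}
We set $m=m(a):=M/(2\pi)$, so that the critical mass is $m=4$, and
\begin{gather*}
\phi:=\int_0^sQ\,d\tau,\qquad \psi:=m-\phi,\qquad \chi:=4-\phi,\\
p:=2sQ,\qquad Y:=\phi-S,\qquad I:=\int_0^s(2\tau-Y)Q\,d\tau .
\end{gather*}
When $m\le4$ we have $0<\psi\le\chi$. From \eqref{eq:ODE},
\begin{equation}\label{eq:SY}
S=\int_0^se^{-\eps(s-\tau)}Q\,d\tau,\qquad Y=\eps\int_0^sS\,d\tau=\eps\int_0^se^{-\eps(s-\tau)}\phi\,d\tau .
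\end{equation}

\subsection{Bounds and identities}

\begin{lem}\label{lem:basic}
For any $a>0$, the function $e^sQ$ decreases to a positive limit. For $s>0$,
\begin{equation}\label{eq:bounds}
\psi\le Q\le ae^{-s},\qquad e^{-\eps s}\phi\le S<\phi,\qquad S\le as\,e^{-\beta s},\qquad QY\le\frac{2\eps}{e}\,\phi .
\end{equation}
Moreover,
\begin{gather}
p'=(2-S-2s)Q,\qquad p=\tfrac12\phi\chi-I,\label{eq:Poho}\\
\bigl(e^s(\chi Y-I)\bigr)'=\tfrac12e^s\chi\,(Y+\delta S).\label{eq:wPoho}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Since $S>0$, the function $e^sQ=ae^{P-P(0)}$ decreases to $ae^{-P(0)}$. This and \eqref{eq:SY} give the first three bounds in \eqref{eq:bounds}. For $\tau<s$, the inequality $e^\xi\ge e\xi$ yields
\[
Q(\tau)\ge Q(s)\exp\int_\tau^s\frac{S(r)}{2r}\,dr\ge e\,Q(s)\int_\tau^s\frac{S(r)}{2r}\,dr .
\]
Integrating over $\tau\in(0,s)$, we get $\phi\ge\frac e2Q\int_0^sS$, which is the last bound.

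The formula for $p'$ is the first equation of \eqref{eq:ODE}. The formula for $p$ follows, because $(\frac12\phi\chi)'=(2-\phi)Q$. Finally,
\[
(\chi Y-I)'=\eps\chi S-p,\qquad \chi Y-I=p+\chi\bigl(Y-\tfrac12\phi\bigr).
\]
Adding these two equalities and using $\phi=S+Y$, we obtain \eqref{eq:wPoho}.
\end{proof}

The next two bounds are the ones that use the critical mass.

\begin{lem}\label{lem:iso}
Assume $m\le4$.

\noindent{\rm(1)} If $\eps\ge1/2$, then $p\ge\frac12e^{-s}\phi\chi$.

\noindent{\rm(2)} If $\eps\ge2/3$, then $I<\frac32s$ for all $s>0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
\emph{Proof of (1).} By \eqref{eq:wPoho}, $\chi Y-I\ge0$. The function $E:=e^sp-\frac12\phi\chi$ vanishes at $0$, and $E'=Q[e^s(2-S)-(2-\phi)]$. Since $p+\chi(2-S)=\chi Y-I+\frac12\chi^2$, we find
\[
\Bigl(\frac E\chi\Bigr)'=\frac Q{\chi^2}\Bigl[e^s\bigl(p+\chi(2-S)\bigr)-\frac{\chi^2}2\Bigr]
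=\frac Q{\chi^2}\Bigl[e^s(\chi Y-I)+(e^s-1)\frac{\chi^2}2\Bigr]\ge0 .
\]
Hence $E\ge0$.

\smallskip\noindent
\emph{Proof of (2).} As $\phi$ is concave, $\phi(\tau)\ge\tau\phi(s)/s$ for $\tau\le s$. By \eqref{eq:SY} and the inequality $e^{-\xi}\ge\frac{2-\xi}{2+\xi}$, valid for $\xi\ge0$,
\[
Y\ge\Bigl(1-\frac{1-e^{-\eps s}}{\eps s}\Bigr)\phi\ge\frac{\eps s}{2+\eps s}\,\phi\ge\frac{s\phi}{3+s}.
\]
It follows that $I'=p\,(1-\frac Y{2s})\le p\,(1-\frac\phi6+\frac{s\phi}{18})$.

Near $0$ we have $I=O(s^2)$. Suppose that there is a first $s>0$ with $I=\frac32s$. At that point $I'\ge\frac32$ and $p=\frac12\phi\chi-\frac32s$. Since $\phi\le4$ and $\frac12\phi\chi\le2$, we also have
\[
I'\le\frac{\phi(4-\phi)(6-\phi)}{12}+\frac{4s}9-\frac s2<\frac{17}{12},
\]
because the cubic is smaller than $17$ on $[0,4]$. This is a contradiction.
\end{proof}

\subsection{Monotonicity of the mass}

The problem \eqref{eq:ODE} is the Volterra equation $\log Q=\log a-s-\int_0^s\frac{S}{2\tau}\,d\tau$, with $S$ given by \eqref{eq:SY}. Its solution is thus a $C^1$ function of $a$. The derivatives
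\[
w:=\partial_a\log Q,\qquad y:=\partial_a\phi,\qquad z:=\partial_aS,\qquad R:=\partial_aY=y-z
\]
satisfy $w(0)=1/a$ and
\begin{equation}\label{eq:lin}
y'=Qw,\qquad 2sw'=-z,\qquad z'+\eps z=Qw,\qquad y(0)=z(0)=0 .
\end{equation}
In particular $R'=\eps z=\eps(y-R)$.

Any solution of \eqref{eq:lin} which is continuous at $0$ obeys $|z|\le S\sup_{[0,s]}|w|$. Gr\"onwall's lemma then gives $|w|\le|w(0)|e^{P(0)}$, and $P(0)\le a/(2\beta)$ by \eqref{eq:bounds}. Such a solution is therefore determined by $w(0)$. By dominated convergence, $m$ is of class $C^1$ and $\frac{dm}{da}=y(\infty)$.

\begin{prop}\label{prop:mass}
If $m(a)\le4$, then $\frac{dm}{da}(a)>0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
We split the proof into three steps.

\smallskip\noindent
\emph{Step 1. The case $\eps\le1/2$.} The function $W:=pw-(2-S-2s)y$ satisfies
\[
W(0)=0,\qquad W'=(2-\eps S)y+QR,\qquad (y/p)'=QW/p^2 .
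\]
Here $\eps S<2$, and $R>0$ as long as $y>0$. Hence $W$ and $y/p$ increase as long as $y>0$, so that $y$ remains positive on $(0,\infty)$. If $y(\infty)$ were zero, we would have $y=O(e^{-s})$ and $W\to0$, which is impossible.

\smallskip\noindent
\emph{Step 2. An identity.} From now on $\eps>1/2$. For a constant $\theta>0$, we define
\[
G:=p\,(w+\theta)+(2-S)(\theta\chi-y)-\frac{(\theta\chi-R)^2}{2\theta},
\]
so that $G(0)=0$. We have $(\theta\chi-y)'=-Q(w+\theta)$ and $(\theta\chi-R)'=-\theta Q-\eps z$. Together with \eqref{eq:Poho} and \eqref{eq:lin}, this gives
\[
G'=-p\,(w+\theta)+\eps S(\theta\chi-y)+\frac\eps\theta\,z\,(\theta\chi-R).
\]
We add $G$ and use $\theta\chi-R=(\theta\chi-y)+z$ and $4-S-\chi=Y$. The result is
\begin{equation}\label{eq:G}
2\theta e^{-s}(e^sG)'=(\theta\chi-y)\bigl[\theta Y+R+\delta(\theta S+z)\bigr]+\delta z^2 .
\end{equation}
Observe that
\[
\theta S+z=\int_0^se^{-\eps(s-\tau)}Q\,(w+\theta)\,d\tau,\qquad \theta Y+R=\eps\int_0^s(\theta S+z)\,d\tau .
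\]
Therefore $e^sG$ is strictly increasing on any interval $(0,s_0)$ on which $w+\theta>0$ and $y<\theta\chi$.

\smallskip\noindent
\emph{Step 3. Conclusion.} Let $\vartheta:=y/\chi$. Then $\vartheta(0)=0$, $\vartheta'=Q(w+\vartheta)/\chi$, and $w+\vartheta>0$ near $0$.

Suppose that $w+\vartheta$ has a first zero $s_0<\infty$, and choose $\theta:=\vartheta(s_0)>0$. On $(0,s_0)$ we have $\vartheta<\theta$ and $w+\theta>0$, so that $G(s_0)>0$ by Step~2. But the first two terms of $G$ vanish at $s_0$, whence $G(s_0)\le0$. This contradiction shows that $w+\vartheta>0$ and that $\vartheta$ increases on $(0,\infty)$. If $m<4$, we conclude that $y(\infty)=(4-m)\vartheta(\infty)>0$.

Assume finally that $m=4$ and $y(\infty)=0$. By \eqref{eq:bounds}, $w'=O(e^{-\beta s})$, so $w$ has a limit, which we call $-\theta$. Then
\[
w+\theta=O(e^{-\beta s}),\qquad \theta\chi-y=\int_s^\infty Q\,(w+\theta)\,d\tau=O(e^{-(1+\beta)s}).
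\]
Since $e^s\chi$ is bounded below, $\vartheta$ increases to $\theta$. In particular $\theta>0$, and Step~2 applies on $(0,\infty)$. However, the two estimates above give $\limsup_{s\to\infty}e^sG\le0$, which is absurd.
\end{proof}

\begin{cor}\label{cor:branch}
If $\eps\le1/2$, then $m$ increases from $0$ to $4$ on $(0,\infty)$. If $\eps>1/2$, there is $a_*<\infty$ such that $m$ increases from $0$ to $4$ on $(0,a_*]$, and $m>4$ on $(a_*,\infty)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:branch}]
We have $m\le a$. By Proposition~\ref{prop:mass}, $m$ increases until it reaches $4$ and never returns to this value. Letting $s\to\infty$ in \eqref{eq:Poho}, we get
\[
I(\infty)=\tfrac12m(4-m).
\]
If $\eps\le1/2$ and $m\le4$, then $Y<2s$, so that $I(\infty)>0$ and $m\neq4$. The first claim follows, since $m\to4$ as $a\to\infty$ by \cite{BCD}.

Let $\eps>1/2$, and suppose that $m<4$ for all $a$. Lemma~\ref{lem:iso}(1) gives $(\log(\phi/\chi))'\ge e^{-s}/s\ge1/s-1$. Hence $e^s\phi/(s\chi)$ is nondecreasing, and its value at $0$ is $a/4$. This has two consequences:
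\[
\phi\to4\ \text{ pointwise as }a\to\infty,\qquad \chi\ge\frac{\chi(1)\,\phi}{4es}\ \text{ on }(0,1).
\]
We integrate \eqref{eq:wPoho} over $(0,1)$ and use $S\ge e^{-\eps}\phi$. With $c_\eps>0$ independent of $a$, we obtain
\[
I(1)\le\chi(1)\Bigl(4-c_\eps\int_0^1\frac{\phi^2}s\,ds\Bigr).
\]
For $s\ge1$ we have $1\le-Q'/Q\le3$, and so
\[
I(\infty)-I(1)\le\int_1^\infty2sQ\,ds\le4Q(1)\le12\psi(1)\le12\chi(1).
\]
By Fatou's lemma, $I(\infty)<0$ for large $a$. This contradicts $m<4$.
\end{proof}

\begin{rem}
Profiles of mass larger than $8\pi$ thus exist exactly when $\eps>1/2$. The bound $M\le8\pi$ is proved in \cite{BCD} for $\eps\le1/2$. The transition is there announced to occur strictly above $1/2$, and is located numerically near $0.63$. Corollary~\ref{cor:branch} corrects this point.
\end{rem}

\section{Functional inequalities}\label{sec:FI}

Let $\EE$ be the space of real pairs $U=(g,v)$ with $g\in L^2(Q^{-1}dx)$, $\int g=0$ and $v\in H^1(\R^2)$. The measure $Q\,dx$ is comparable to a Gaussian, so it satisfies a Poincar\'e inequality. The equation $-\Div(Q\nabla\varphi_g)=g$ then has a solution $\varphi_g\in H^1(Q\,dx)$, unique up to a constant. We define on $\EE$
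\begin{align*}
\NN(U)&:=\int_{\R^2}\bigl(Q|\nabla\varphi_g|^2+\eps v^2\bigr)\,dx,\\
\HH(U)&:=\int_{\R^2}\Bigl(\frac{g^2}Q-2gv+|\nabla v|^2+\eps v^2\Bigr)\,dx .
\end{align*}
The form $\NN$ is positive definite, and $\langle\cdot,\cdot\rangle_\NN$ denotes the associated scalar product.

\subsection{Nonradial functions}

\begin{prop}\label{prop:nonrad}
Let $a>0$. If $U\in\EE\setminus\{0\}$ has zero mean on almost every circle centered at the origin, then $\HH(U)>0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:nonrad}]
Let $r=|x|$ and $\Phi:=\phi/r>0$. By \eqref{eq:ODE} and the last bound in \eqref{eq:bounds},
\[
\Bigl(-\Delta+\frac1{r^2}-Q\Bigr)\Phi=\frac{-2s\phi''-Q\phi}r=\frac{Q(2s-Y)}r\ge-\frac{2\eps}e\,\Phi .
\]
Take first $v\in C_c^\infty(\R^2\setminus\{0\})$ with zero circular means. We use Wirtinger's inequality on circles and then test the above inequality with $v^2/\Phi$, which gives
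\[
\int\bigl(|\nabla v|^2-Qv^2\bigr)\ge\int\Bigl(|\partial_rv|^2+\frac{v^2}{r^2}-Qv^2\Bigr)\ge-\frac{2\eps}e\int v^2 .
\]
By density, the same holds for all $v\in H^1$ with zero circular means. Hence
\[
\HH(U)\ge\int Q\,(g/Q-v)^2+\eps\Bigl(1-\frac2e\Bigr)\int v^2>0.\qedhere
\]
\end{proof}

\subsection{Radial functions}

For a radial $U=(g,v)\in\EE$, we now write $y(s):=\int_0^sg\,d\tau$. Then $y(0)=y(\infty)=0$ and $\varphi_g'=-y/p$. Moreover, $-2\int gv\,ds=2\int yv'\,ds\ge-\int(\frac{y^2}{2s}+2s\,v'^2)\,ds$. It follows that
\begin{equation}\label{eq:red}
\frac{\NN(U)}{2\pi}=\int_0^\infty\Bigl(\frac{y^2}p+\eps v^2\Bigr)ds,\qquad
\frac{\HH(U)}{2\pi}\ge\FF(y)+\eps\int_0^\infty v^2\,ds,
\end{equation}
where
\[
\FF(y):=\int_0^\infty\Bigl(\frac{y'^2}Q-\frac{y^2}{2s}\Bigr)ds .
\]
We bound $\FF$ from below with the following Hardy type inequality.

\begin{lem}\label{lem:Hardy}
Let $\Gamma$ be locally Lipschitz on $(0,\infty)$, with $|\Gamma|\lesssim1/\phi+1/\psi$. If $V_\Gamma:=p\,(\Gamma'-Q\Gamma^2)-Q$ is bounded below, then
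\[
\FF(y)\ge\int_0^\infty V_\Gamma\,\frac{y^2}p\,ds .
\]
If $y(s_1)=0$ for some $s_1>0$, then $\Gamma$ may in addition have a singularity of order $1/|\phi-\phi(s_1)|$ at $s_1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Hardy}]
Integrate the inequality
\[
0\le\frac{(y'+Q\Gamma y)^2}Q=\frac{y'^2}Q+(\Gamma y^2)'-(\Gamma'-Q\Gamma^2)y^2 ,
\]
and recall that $1/(2s)=Q/p$. The boundary terms vanish. Indeed, by the Cauchy-Schwarz inequality, $y^2$ is $o(\phi)$ at $0$, $o(\psi)$ at infinity, and $o(|\phi-\phi(s_1)|)$ at a zero $s_1$ of $y$.
\end{proof}

\begin{prop}\label{prop:rad}
Assume $m\le4$, and let $U\in\EE\setminus\{0\}$ be radial.

\noindent{\rm(1)} If $\eps\le1/2$, then $\HH(U)>0$.

\noindent{\rm(2)} If $\eps>1/2$, then $\HH(U)>-\frac34\NN(U)$.

\noindent{\rm(3)} If $\eps>1/2$, there is $s_1>0$, depending only on the profile, such that $\HH(U)\ge\frac34\NN(U)$ whenever $y(s_1)=0$.
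\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
By \eqref{eq:red} and Lemma~\ref{lem:Hardy}, it is enough to find functions $\Gamma$ with $V_\Gamma>0$, $V_\Gamma>-\frac34$ and $V_\Gamma\ge\frac34$ respectively. A pole at $s_1$ is allowed in the last case.

\smallskip\noindent
\emph{Step 1. Proof of (1) and (2).} The function $\Gamma=(S+2s-2)/p$ is admissible because $\psi\le Q$. By \eqref{eq:Poho},
\[
V_\Gamma=S'+2-Q=2-\eps S>2-4\eps .
\]
This proves (1), and also (2) when $\eps\le2/3$. For $\eps\ge2/3$ we take $\Gamma=1/\chi-1/\phi$. Then
\[
V_\Gamma=Q\Bigl(\frac{2p}{\phi\chi}-1\Bigr)=-\frac{QI}{p+I}\ge-\frac{\max(I,0)}{2s}>-\frac34,
\]
by \eqref{eq:Poho} and Lemma~\ref{lem:iso}(2).

\smallskip\noindent
\emph{Step 2. Choice of $\Gamma$ for (3).} Let $\gamma(s):=\max(\frac13,\frac{2s}{1+2s})$. The decreasing function $\psi-\gamma\phi$ has a unique zero $s_1$. We set $\phi_1:=\phi(s_1)$ and
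\[
\Gamma:=-\frac1\phi+\frac\gamma\psi+\frac1{\phi_1-\phi}.
\]
A direct computation gives
\[
\Gamma'-Q\Gamma^2=\frac{\gamma'}\psi+\frac{Q\gamma(1-\gamma)}{\psi^2}+\frac{2Q}{\phi\psi}\Bigl(\gamma+\frac{\psi-\gamma\phi}{\phi_1-\phi}\Bigr).
\]
We have $\psi-\gamma\phi=(1+\gamma)(\phi_1-\phi)+\phi_1(\gamma(s_1)-\gamma)$. Since $\gamma$ is nondecreasing, the last fraction is at least $1+\gamma$. With the notation $B:=p/\psi$ and $\varrho:=2B/\phi$, we get
\begin{equation}\label{eq:V}
V_\Gamma\ge B\gamma'+\frac{B^2}{2s}\,\gamma(1-\gamma)+Q\bigl[(1+2\gamma)\varrho-1\bigr].
\end{equation}
The bounds $\psi\le Q$, $\phi\le4$, $\psi\le\chi$ and Lemma~\ref{lem:iso}(1) imply
\begin{equation}\label{eq:B}
B\ge2s,\qquad \varrho\ge\max(s,e^{-s}),\qquad Q\varrho\ge\frac B{2s}\,e^{-s}\chi,\qquad \chi\ge4-2e^sB .
\end{equation}
For $s<\frac12$, the quantity $K:=(1+2\gamma)e^{-s}-1$ is positive, as $e^{1/2}<\frac53$. In that range, \eqref{eq:B} yields
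\begin{equation}\label{eq:K}
Q\bigl[(1+2\gamma)\varrho-1\bigr]\ge Q\varrho\,(1+2\gamma-e^s)\ge\frac B{2s}\,K\max(4-2e^sB,0).
\end{equation}
For $s>\frac14$, the first two terms in \eqref{eq:V} add up to $B(B+2)/(1+2s)^2$.

\smallskip\noindent
\emph{Step 3. We check that $V_\Gamma\ge\frac34$ almost everywhere.}

If $s\ge\frac12$, then $\gamma\ge\frac12$ and $\varrho\ge\frac12$. The last term in \eqref{eq:V} is nonnegative, and $B\ge2s$ gives $V_\Gamma\ge1-(1+2s)^{-2}\ge\frac34$.

If $\frac14<s<\frac12$, the function $K+1=\frac{1+6s}{1+2s}e^{-s}$ is log-concave and exceeds $\frac65$ at both endpoints. Hence $K\ge\frac15$. When $B\ge1$, the first two terms in \eqref{eq:V} already give $\frac34$. Otherwise $\frac12<2s\le B<1$, and \eqref{eq:K} gives
\[
V_\Gamma\ge1-\frac1{(1+B)^2}+\frac45(1-B).
\]
The right-hand side is concave in $B$. It exceeds $\frac34$ at $B=\frac12$ and equals $\frac34$ at $B=1$.

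If $s<\frac14$, then $\gamma=\frac13$, $e^s<\frac97$, $K\ge\frac8{27}$ and $B/(2s)\ge\max(1,2B)$. Therefore
\[
V_\Gamma\ge\max(1,2B)\Bigl[\frac29B+\frac8{27}\max\Bigl(4-\frac{18}7B,0\Bigr)\Bigr].
\]
The right-hand side is decreasing in $B$ on $[0,\frac12]$, concave on $[\frac12,\frac{14}9]$ and increasing afterwards. Its values at $\frac12$ and $\frac{14}9$ are $\frac{173}{189}$ and $\frac{784}{729}$, both larger than $\frac34$.
\end{proof}

\section{Semigroup estimates for the linearized problem}\label{sec:SG}

\subsection{Reduction to the point spectrum}

Let $N_\tau$ be the centered Gaussian density with covariance $\tau\,\mathrm{Id}$. The operators $\Delta+\Div(x\,\cdot)$ and $\frac1\eps\Delta+x\cdot\nabla$ generate the semigroups
\[
T_1(t)g=N_{1-e^{-2t}}*\bigl(e^{2t}g(e^t\cdot)\bigr),\qquad T_2(t)v=N_{(1-e^{-2t})/\eps}*\bigl(v(e^t\cdot)\bigr).
\]
For $0<t\le1$ and $\ell\ge0$, Young's inequality gives
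\begin{gather}
\|T_1(t)\Div F\|_{L^2_\ell}+t^{1/2}\|\nabla T_1(t)\Div F\|_{L^2_\ell}\lesssim t^{-1/2}\|F\|_{L^2_\ell},\label{eq:T1}\\
\|T_1(t)\Div F\|_{L^2_\ell}\lesssim t^{-3/4}\|F\|_{L^{4/3}_\ell},\qquad \|\nabla T_2(t)v\|_{L^4}\lesssim t^{-1/4}\|v\|_\VV .\label{eq:T4}
\end{gather}
For all $t>0$, Plancherel's identity gives
\begin{equation}\label{eq:T2}
\|T_2(t)v\|_\VV\lesssim e^{-(1-\sigma)t}\|v\|_\VV,\qquad \|T_2(t)g\|_{H^1}\lesssim(1+t^{-1/2})e^{-t}\|g\|_{L^2}.
\end{equation}
We also use the following fact from \cite[Appendix~A]{GW1}: for every $\ell>1$ there is $\alpha>0$ such that
\begin{equation}\label{eq:GW}
\|T_1(t)g\|_{L^2_\ell}\lesssim e^{-\alpha t}\|g\|_{L^2_\ell},\qquad\forall\,g\in L^2_{\ell,0},\quad\forall\,t\ge0 .
\end{equation}

For $U=(g,v)$, let $F_aU:=g\nabla P_a+Q_a\nabla v$ if $a>0$, and let $F_0:=0$. By \eqref{eq:bounds}, $Q_a$ and $\nabla P_a$ are bounded by $a$ times a fixed Gaussian. Hence, for every $\ell$, the operator $F_a$ is bounded from $\XX$ to $L^2_\ell$, and depends continuously on $a\in[0,\infty)$ in operator norm. The integral form of $\partial_tU=\LL U$ is
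\begin{equation}\label{eq:Duh}
\left\{
\begin{aligned}
g(t)&=T_1(t)g_0-\int_0^tT_1(t-\tau)\Div F_aU(\tau)\,d\tau,\\
v(t)&=T_2(t)v_0+\frac1\eps\int_0^tT_2(t-\tau)g(\tau)\,d\tau .
\end{aligned}
\right.
\end{equation}
This is a linear Volterra equation in $\XX$ whose kernel has norm $O((t-\tau)^{-1/2})$. Solving it by iteration defines a strongly continuous semigroup $\SSS_a(t)$ on $\XX$, and $a\mapsto\SSS_a(1)$ is norm continuous on $[0,\infty)$. By \eqref{eq:T2} and \eqref{eq:GW}, the spectral radius of $\SSS_0(1)$ is some $r_0<1$. Spectra are always taken in the complexified space.

\begin{lem}\label{lem:compact}
For any $a>0$, the spectrum of $\SSS_a(1)$ in $\{|\zeta|>r_0\}$ consists of isolated eigenvalues of finite multiplicity.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
By the analytic Fredholm theorem, it suffices to show that $\SSS_a(1)-\SSS_0(1)$ is compact. For $0<t\le1$, estimate \eqref{eq:T1} with $\ell=k+1$ and Rellich's theorem show that $T_1(t)\Div F_a$ is compact from $\XX$ to $L^2_k$.

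Let $U_0^j\rightharpoonup0$ weakly in $\XX$, and let $(g^j,v^j):=\SSS_a(\cdot)U_0^j$. The integrand in the first line of \eqref{eq:Duh} tends to $0$ strongly for each $\tau<t$, and it is $O((t-\tau)^{-1/2})$. By dominated convergence, $g^j(t)-T_1(t)g_0^j\to0$ in $L^2_k$, boundedly for $t\in[0,1]$. The second line of \eqref{eq:Duh} then gives $(\SSS_a(1)-\SSS_0(1))U_0^j\to0$ in $\XX$.
\end{proof}

\subsection{Absence of neutral eigenvalues}

\begin{prop}\label{prop:neutral}
If $m(a)\le4$, then $\SSS_a(1)$ has no spectrum on the unit circle.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:neutral}]
Suppose the contrary. By Lemma~\ref{lem:compact}, some point of the unit circle is an eigenvalue with a finite-dimensional eigenspace, and this space is invariant under the semigroup. It thus contains some $U=(g,v)\ne0$ with $\SSS_a(t)U=e^{i\omega t}U$ and $\omega\in\R$. Then $\LL U=i\omega U$ in the sense of distributions, and $U$ is smooth by elliptic regularity.

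\smallskip\noindent
\emph{Step 1. Decay of $U$.} Let $F:=F_aU$. Letting $t\to\infty$ in \eqref{eq:Duh}, we obtain
\[
g=-\int_0^\infty e^{-i\omega t}\,T_1(t)\Div F\,dt,\qquad v=\frac1\eps\int_0^\infty e^{-i\omega t}\,T_2(t)g\,dt .
\]
By \eqref{eq:T1}, \eqref{eq:GW} and \eqref{eq:T2}, we have $g\in L^2_\ell$ for every $\ell$, and $v\in H^1$.

Next, let $h:=\frac j2\log(1+s/j)$ for an integer $j\ge1$, and $\tilde g:=e^hg$. We have $0<h'\le\frac12$, $|\nabla h|^2\le sh'$ and $x\cdot\nabla h=2sh'$. We multiply the equation $i\omega g=\Delta g+\Div(xg)-\Div F$ by $e^{2h}\bar g$, integrate, and take the real part. This is licit because $e^h$ grows polynomially, and it yields
\[
\int\bigl(|\nabla\tilde g|^2+sh'|\tilde g|^2\bigr)\le\int|\tilde g|^2+\int e^h|F|\bigl(|\nabla\tilde g|+\sqrt{sh'}\,|\tilde g|\bigr).
\]
Since $e^h|F|\lesssim|\tilde g|+|\nabla v|$ and $sh'\ge\frac14\min(s,j)$, we deduce that, uniformly in $j$,
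\[
\int\bigl(|\nabla\tilde g|^2+\min(s,j)|\tilde g|^2\bigr)\lesssim\int|\tilde g|^2+\int|\nabla v|^2 .
\]
For large $j$, the first term on the right is absorbed by the left-hand side outside a fixed ball. Letting $j\to\infty$, we find $e^{s/2}g\in H^1$ and $|x|e^{s/2}g\in L^2$. In particular, $g/Q\in H^1(Q\,dx)$.

\smallskip\noindent
\emph{Step 2. The energy identity.} Write $U=U_1+iU_2$, so that $\LL U_1=-\omega U_2$ and $\LL U_2=\omega U_1$. By Step~1, $U_1$ and $U_2$ belong to $\EE$. Let $E=(g_*,v_*)$ be a real linear combination of them. We test the first component of $\LL E$ with $\varphi_{g_*}$ and the second with $\eps v_*$. After a cut-off at infinity, the transport term contributes $-\eps\int v_*^2$. We obtain
\begin{equation}\label{eq:energy}
\langle\LL E,E\rangle_\NN=-\int g_*\Bigl(\frac{g_*}Q-v_*\Bigr)-\int|\nabla v_*|^2+\int g_*v_*-\eps\int v_*^2=-\HH(E).
\end{equation}
In particular,
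\begin{equation}\label{eq:sum}
\HH(U_1)+\HH(U_2)=0 .
\end{equation}
The operator $\LL$ commutes with averaging over circles, so \eqref{eq:sum} also holds for $U$ minus its circular mean. By Proposition~\ref{prop:nonrad}, $U$ is radial. If $\eps\le1/2$, then \eqref{eq:sum} contradicts Proposition~\ref{prop:rad}(1). We now assume $\eps>1/2$.

\smallskip\noindent
\emph{Step 3. The case $\omega\ne0$.} The pairs $U_1,U_2$ span a real plane which is invariant under $\LL$, and the trace of $\LL$ on it is zero. Choose an $\NN$-orthonormal basis $(E_1,E_2)$ of this plane such that $E_2$ satisfies the linear condition $y(s_1)=0$ of Proposition~\ref{prop:rad}(3). By \eqref{eq:energy} and Proposition~\ref{prop:rad},
\[
0=\HH(E_1)+\HH(E_2)>-\frac34+\frac34,
\]
which is absurd.

\smallskip\noindent
\emph{Step 4. The case $\omega=0$.} We may take $U$ real. The first equation of $\LL U=0$ shows that $g/Q-v$ is constant. Together with the second equation, this means that
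\[
w:=g/Q,\qquad y:=\int_0^sg\,d\tau,\qquad z:=-2sv'
\]
solve \eqref{eq:lin}. Hence $(w,y,z)=\theta\,\partial_a(\log Q,\phi,S)$ for some $\theta\in\R$. As $g$ has zero mass, $0=y(\infty)=\theta\,\frac{dm}{da}$, and Proposition~\ref{prop:mass} forces $\theta=0$. Then $g=0$ and $v$ is constant, so that $U=0$. This is again a contradiction.
\end{proof}

\subsection{Decay of the semigroup}

\begin{prop}\label{prop:decay}
The spectral radius of $\SSS_a(1)$ is smaller than $1$ whenever $m(a)\le4$. If $\eps>1/2$, this remains true for all $a$ in a neighbourhood of $a_*$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Assume $m(a)\le4$. By Corollary~\ref{cor:branch}, $m(b)\le4$ for all $b\in(0,a]$. Thanks to Proposition~\ref{prop:neutral} and to $r_0<1$, the Riesz projector
\[
\Pi_b:=\frac1{2\pi i}\oint_{|\zeta|=1}\bigl(\zeta-\SSS_b(1)\bigr)^{-1}d\zeta
\]
is well defined and norm continuous for $b\in[0,a]$. The projector $\mathrm{Id}-\Pi_b$ vanishes at $b=0$, and its norm is either $0$ or at least $1$. Hence $\Pi_a=\mathrm{Id}$, which is the first claim. The second one follows from the upper semicontinuity of the spectral radius.
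\end{proof}

\section{Proof of the stability theorem}\label{sec:NL}

Let $\ZZ$ be the Banach space of the pairs $U=(g,v)\in C([0,1];\XX)$ such that $t^{1/4}\nabla v$ belongs to $C([0,1];L^4)$ and vanishes at $t=0$, with norm
\[
\|U\|_\ZZ:=\sup_{0<t\le1}\bigl(\|U(t)\|_\XX+t^{1/4}\|\nabla v(t)\|_{L^4}\bigr).
\]
A \emph{global mild solution} of \eqref{eq:pert} is a pair $U$ such that $U(t_0+\cdot)\in\ZZ$ for every $t_0\ge0$, and which satisfies \eqref{eq:Duh} with $F_aU+g\nabla v$ in place of $F_aU$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We prove the conclusion of (1) for every $a$ such that $\SSS_a(1)$ has spectral radius smaller than $1$. By Proposition~\ref{prop:decay}, this gives (1). It also gives (2), because $m(a_*)=4$ and $\frac{dm}{da}(a_*)>0$.

\smallskip\noindent
\emph{Step 1. The equation on $[0,1]$.} By \eqref{eq:T4} and \eqref{eq:T2}, we have $\|\nabla T_2(t)g\|_{L^4}\lesssim t^{-3/4}\|g\|_{L^2}$ for $t\le1$. By density, $t^{1/4}\nabla T_2(t)v_0\to0$ in $L^4$ as $t\to0$. The second line of \eqref{eq:Duh} therefore shows that $U_0\mapsto\SSS_a(\cdot)U_0$ is bounded from $\XX$ to $\ZZ$.

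Let $U=(g,v)$ and $\widetilde U=(\tilde g,\tilde v)$ belong to $\ZZ$. By \eqref{eq:T4} and H\"older's inequality,
\begin{equation}\label{eq:bil}
\Bigl\|\int_0^tT_1(t-\tau)\Div(g\nabla\tilde v)\,d\tau\Bigr\|_{L^2_k}
\lesssim\int_0^t(t-\tau)^{-3/4}\|g\|_{L^2_k}\|\nabla\tilde v\|_{L^4}\,d\tau
\lesssim\|U\|_\ZZ\|\widetilde U\|_\ZZ .
\end{equation}
This Duhamel term has zero mass, is continuous in $t$, and tends to $0$ as $t\to0$. Let $\BB(U,\widetilde U)$ be the solution of the Volterra equation \eqref{eq:Duh} with zero initial datum, when this term is subtracted from the right-hand side of the first line. Then $\BB$ is a bounded bilinear map from $\ZZ\times\ZZ$ to $\ZZ$, and on $[0,1]$ the nonlinear problem reads
\[
U=\SSS_a(\cdot)U_0+\BB(U,U).
\]
For small $\|U_0\|_\XX$, the contraction principle provides a solution with
\begin{equation}\label{eq:onestep}
\|U\|_\ZZ\lesssim\|U_0\|_\XX,\qquad \|U(1)-\SSS_a(1)U_0\|_\XX\lesssim\|U_0\|_\XX^2 .
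\end{equation}

\smallskip\noindent
\emph{Step 2. Uniqueness.} Let $U$ and $\widetilde U$ be two solutions with the same datum, and let $d(T):=\sup_{[0,T]}\|g-\tilde g\|_{L^2_k}$ for $T\le1$. For $t\le T$, the second line of \eqref{eq:Duh} gives
\[
\|(v-\tilde v)(t)\|_\VV+t^{1/4}\|\nabla(v-\tilde v)(t)\|_{L^4}\lesssim T^{1/2}d(T).
\]
Inserting this in the first line and arguing as in \eqref{eq:bil}, we get
\[
d(T)\lesssim\Bigl(T^{1/2}\bigl(1+\|\widetilde U\|_\ZZ\bigr)+\sup_{t\le T}t^{1/4}\|\nabla v(t)\|_{L^4}\Bigr)d(T).
\]
Hence $d(T)=0$ for small $T$. The argument can be restarted from any time up to which the two solutions agree, so they coincide.

\smallskip\noindent
\emph{Step 3. Iteration.} Choose $\lambda>0$ such that the spectral radius of $\SSS_a(1)$ is smaller than $e^{-2\lambda}$. The norm
\[
\|U\|_*:=\sum_{j\ge0}e^{2\lambda j}\|\SSS_a(j)U\|_\XX
\]
is equivalent to that of $\XX$, and $\|\SSS_a(1)U\|_*\le e^{-2\lambda}\|U\|_*$. By \eqref{eq:onestep}, if $\|U_0\|_*$ is small enough, then
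\[
\|U(1)\|_*\le e^{-2\lambda}\|U_0\|_*+C\|U_0\|_*^2\le e^{-\lambda}\|U_0\|_* .
\]
We may thus repeat Step~1 on each interval $[j,j+1]$. This yields a global mild solution with $\|U(j)\|_*\le e^{-\lambda j}\|U_0\|_*$. The first bound in \eqref{eq:onestep} extends this estimate to all times, which proves \eqref{eq:decay}.
\end{proof}

\end{document}
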